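\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{P\Sigma}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Faithful representations of the welded braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
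In this paper, we study Bardakov's question on the linearity of the welded braid groups, that is, of the groups of conjugating automorphisms of free groups. We prove that in rank at least six, a representation in characteristic zero cannot be faithful if two explicit inner automorphisms act by diagonalizable matrices. There is no restriction on the dimension, and the other elements may have arbitrary Jordan blocks. We first give an algebraic obstruction to faithfulness, which applies when two standard free factors act completely reducibly. We then deduce this complete reducibility from the semisimplicity of graded nearby cycles. The question remains open for representations in which one of the two matrices is not diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history and motivation}
Let $F_n$ be the free group on $x_1,\dots,x_n$. An automorphism of $F_n$ is called \textit{conjugating} if it sends each generator to a conjugate of a generator. These automorphisms form a group $C_n$, which contains the braid group $B_n$. It is isomorphic to the welded braid group of Fenn, Rim\'anyi and Rourke \cite{FRR}, and it also appears as a group of motions of $n$ unlinked circles in space \cite{Go}. The automorphisms that send each $x_i$ to a conjugate of itself form a subgroup $\PS_n$ of index $n!$, for which McCool \cite{Mc} gave a presentation in 1986.

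In 1992, Formanek and Procesi \cite{FP} showed that $\Aut(F_n)$ is not linear for $n\geq 3$. Some years later, Bigelow \cite{Bi} and Krammer \cite{Kr} showed that $B_n$ is linear. The group $C_n$ lies between the two, and Bardakov asked whether it is linear for $n\geq 3$ \cite[Problem 15.9]{KN}. In 2005, he extended the Lawrence--Krammer representation of $B_3$ to $C_3$, and obtained such an extension for $n\geq4$ under restrictions on the parameters \cite{Ba}.

In 2026, Avni and Gelander \cite{AG} found a new proof of the theorem of Formanek and Procesi. In the same year, Hanany \cite{Ha} strengthened that theorem by showing that, for $n\geq3$, the inner automorphisms have virtually unipotent image in every finite dimensional complex representation of $\Aut(F_n)$. These arguments rest on the transvections $x_i\mapsto x_iw$, which are not conjugating, so they do not apply to $C_n$.

\subsection{Overview of our results}
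For $i\neq j$, let $\alpha_{ij}\in\PS_n$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators. We identify $F_n$ with the normal subgroup $\Inn(F_n)$ of $\PS_n$, and for $m\leq n$ we write $F_m=\langle x_1,\dots,x_m\rangle$. All representations are finite dimensional.

\begin{theorem}\label{th:main}
Let $n\geq 6$, and let $\rho$ be a representation of $\PS_n$, over an algebraically closed field of characteristic zero, which is injective on $F_n$. Let $N\geq1$ be such that the eigenvalues of the matrices $\rho(\alpha_{ij})^N$ generate a torsion-free group. Then at least one of the matrices
$$\rho(x_1^Nx_2^Nx_3^Nx_4^N),\qquad \rho(x_1^Nx_2^Nx_3^Nx_4^Nx_5^N)$$
is not diagonalizable.
\end{theorem}

The eigenvalues of the $\rho(\alpha_{ij})$ generate a finitely generated abelian group, so every sufficiently divisible $N$ satisfies the condition. The theorem applies in particular to every faithful representation of $C_n$ in characteristic zero. It falls short of answering Bardakov's question: we do not exclude representations with the Jordan blocks that it requires, and we say nothing about $n=3,4,5$ or about positive characteristic.

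The proof has an algebraic part and a geometric part. In the first, we show that, after passing to powers of the generators, $F_4$ and $F_5$ cannot both act completely reducibly in a faithful representation (Theorem \ref{th:algebraic}). The key observation is that complete reducibility produces a simple module spanned by vectors each of which is moved by only one generator (Proposition \ref{prop:separated}). On such a module, every eigenvalue of a generic linear combination of the logarithms of the generators depends on at most two of its coefficients (Section \ref{sec:weights}). This limits the way in which the last generator can connect the constituents of the preceding ones, and we use it to exhibit an invariant subspace (Section \ref{sec:structure}).

In the geometric part, we show that if $F_n$ acts completely reducibly and $x_1\cdots x_m$ is diagonalizable, then $F_m$ acts completely reducibly (Proposition \ref{prop:nearby}). This rests on a theorem on nearby cycles which was conjectured by Kashiwara. The closest earlier work is \cite{Ha}, where the same theorem is applied to a degenerating family of punctured spheres in order to study $\Aut(F_n)$.

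\section{Preliminaries}

\subsection{Basics of conjugating automorphisms}
The element $w\in F_n$ is identified with the automorphism $v\mapsto wvw^{-1}$. Thus $\varphi w\varphi^{-1}=\varphi(w)$ for $\varphi\in\PS_n$, and $x_j=\prod_{i\neq j}\alpha_{ij}$.

\begin{theorem}[McCool \cite{Mc}]
The group $\PS_n$ is generated by the $\alpha_{ij}$, with defining relations
$$[\alpha_{ij},\alpha_{kl}]=[\alpha_{ij},\alpha_{kj}]=[\alpha_{ij}\alpha_{kj},\alpha_{ik}]=1,$$
where different letters denote different indices.
\end{theorem}

\begin{remark}\label{rem:theta}
By this presentation, $\alpha_{ij}\mapsto\alpha_{ij}^N$ defines an endomorphism $\theta_N$ of $\PS_n$. It sends $x_j$ to $x_j^N$, so it is injective on $F_n$.
\end{remark}

\begin{lemma}\label{lem:free}
Suppose that a non-abelian free group acts faithfully on a finite dimensional vector space and preserves a filtration. Then it acts faithfully on one of the successive quotients.
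\end{lemma}
\begin{proof}
The intersection of the kernels of these quotients is a nilpotent normal subgroup, so it is trivial. Two non-trivial normal subgroups of a non-abelian free group do not commute, so they intersect non-trivially. Hence one of the kernels is trivial.
\end{proof}

\subsection{Logarithms}\label{subsec:log}

\begin{definition}[Neat representations]
A complex representation $\rho$ of $\PS_n$ is \textit{neat} if the eigenvalues of the $\rho(\alpha_{ij})$ generate a torsion-free group $\Gamma$.
\end{definition}

Let $\rho$ be neat, and fix an injective homomorphism $\ell:\Gamma\to(\C,+)$. If a matrix $g$ has its eigenvalues in $\Gamma$ and Jordan decomposition $g_sg_u$, we set $\log g=\ell(g_s)+\log g_u$, where $\ell$ is applied to the eigenvalues and $\log g_u$ is the usual finite series. Each of $g$ and $\log g$ is a polynomial in the other. Moreover, $\log(gh)=\log g+\log h$ for commuting $g,h$, and $\log(\Ad g)=\ad(\log g)$.

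\begin{lemma}\label{lem:log}
The matrices $X_j=\log\rho(x_j)$ and $A_{ij}=\log\rho(\alpha_{ij})$ satisfy
\begin{equation}\label{eq:system}
[A_{ij},X_i]=[X_j,X_i],\qquad [A_{ij},X_l]=0\quad\text{for } l\neq i.
\end{equation}
\end{lemma}
\begin{proof}
Since $x_j$ is a product of commuting elements $\alpha_{ij}$, its eigenvalues lie in $\Gamma$. The automorphism $\alpha_{ij}$ commutes with $x_l$ for $l\neq i$, which gives the second relation. The automorphism $\alpha_{ij}^{-1}x_j$ fixes $x_i$, so its logarithm $X_j-A_{ij}$ commutes with $X_i$.
\end{proof}

\section{Conjugation systems}

\subsection{The definition of a conjugation system}
A \textit{module} on $k$ letters will be a finite dimensional complex vector space $V$ with operators $X_1,\dots,X_k$. We denote by $\h$ the Lie algebra, and by $R$ the unital associative algebra, that they generate. Duals, tensor products and spaces of homomorphisms are formed as for Lie algebra modules, and a module is \textit{trivial} if all $X_i$ are zero. Recall that if $V$ is semisimple, then $\h$ is reductive, $R$ is a semisimple algebra, and the module $\End(V)$ is semisimple.

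\begin{definition}[Conjugation system]
A module is a \textit{conjugation system} if there are operators $A_{ij}$, for $1\leq i\neq j\leq k$, satisfying \eqref{eq:system}.
\end{definition}

The relations \eqref{eq:system} are consequences of the usual infinitesimal form of McCool's relations, for which see \cite{BP}. A conjugation system remains one if we forget some of its letters.

\begin{lemma}\label{lem:inherit}
Let $V$ be a semisimple conjugation system. Then every simple submodule of $V$ or of $\End(V)$ is a conjugation system.
\end{lemma}
\begin{proof}
By \eqref{eq:system}, $\ad A_{ij}$ is a derivation of $R$. Derivations of a semisimple algebra are inner, so we may choose $A_{ij}\in R$, and then it preserves all submodules. The same argument applies to $\End(V)$, which is a semisimple conjugation system for the operators $\ad X_i$ and $\ad A_{ij}$.
\end{proof}

\subsection{Separated modules}

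\begin{definition}[Separated module]
For a module $U$, let $U^{(i)}=\bigcap_{l\neq i}\ker X_l$. We say that $U$ is \textit{separated} if $U=\sum_iU^{(i)}$. We say that $U$ is \textit{full} if none of the $X_i$ is zero on $U$.
\end{definition}

A quotient of a separated module is separated. A separated module remains so if we forget some of its letters.

\begin{proposition}\label{prop:separated}
Let $V$ be a conjugation system on $k+1$ letters which is semisimple as a module on the first $k$ letters. Let $\h$ be the Lie algebra generated by $X_1,\dots,X_k$, and let $E$ be the $\h$-submodule of $\End(V)$ generated by $X=X_{k+1}$. Then:
\begin{enumerate}
\item for every $u\in\h$ there is an operator $\tilde u$, commuting with $\h$, such that $[u,X]=[\tilde u,X]$;
\item every simple submodule of $E$ is a separated conjugation system on $k$ letters.
\end{enumerate}
\end{proposition}
\begin{proof}
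For $u=X_l$ we take $\tilde u=A_{k+1,l}$. If (1) holds for $u$ and $v$, then
\begin{equation}\label{eq:reverse}
[u,[v,X]]=[u,[\tilde v,X]]=[\tilde v,[u,X]]=[\tilde v,[\tilde u,X]].
\end{equation}
Hence $[[u,v],X]=[[\tilde v,\tilde u],X]$, and (1) follows.

For (2), let $\mathcal K=\sum_{i\leq k}\End(V)^{(i)}$, formed with respect to the first $k$ letters. By \eqref{eq:system}, $A_{i,k+1}$ belongs to $\End(V)^{(i)}$, and $X-\sum_{i\leq k}A_{i,k+1}$ commutes with $\h$. So $X\in\mathcal K$. The operators $\ad\tilde u$ commute with the action of $\h$, so they preserve $\mathcal K$. Iterating \eqref{eq:reverse}, we see that $E$ is spanned by iterated brackets of operators $\tilde u$ with $X$. Hence $E\subseteq\mathcal K$.

Let $U$ be a simple submodule of $E$. Since $\End(V)$ is semisimple, there is an equivariant projection $\End(V)\to U$. It maps $\mathcal K$ onto $U$ and $\End(V)^{(i)}$ into $U^{(i)}$, so $U$ is separated. It is a conjugation system by Lemma \ref{lem:inherit}.
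\end{proof}

\begin{lemma}\label{lem:ranks}
Let $U$ be a non-trivial simple separated module. Then $U=\bigoplus_iU^{(i)}$. If $\pi_i$ are the corresponding projections, then $X_i=G\pi_i$ for an invertible operator $G$. In particular, $\sum_i\rk X_i=\dim U$.
\end{lemma}
\begin{proof}
Suppose that $\sum_iv_i=0$ with $v_i\in U^{(i)}$. Applying $X_i$ gives $X_iv_i=0$, so $v_i$ is killed by all the operators and is zero. Now $G=\sum_iX_i$ satisfies $X_i=G\pi_i$. Its image is the non-zero submodule $\sum_iX_iU$, so it is surjective.
\end{proof}

The proof of the next lemma uses the simplest case of Scott's rank inequality \cite{Sc}.

\begin{lemma}\label{lem:tensor}
Let $\h$ be a reductive Lie algebra generated by $X_1,\dots,X_k$, where $k\geq3$, and let $U$ be a full simple separated $\h$-module. Then exactly one simple ideal $\m$ of $\h$ acts non-trivially on $U$, and every $X_i$ has a non-zero component in $\m$.
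\end{lemma}
\begin{proof}
By Lemma \ref{lem:ranks}, we have $0<\rk X_i<\dim U$, so no $X_i$ acts as a scalar. It remains to exclude that two simple ideals act non-trivially. In that case $U=U'\otimes U''$ and $X_i=X_i'\otimes1+1\otimes X_i''$, where $U',U''$ are simple modules of dimensions $d',d''>1$.

Let $\kappa_i$ be an eigenvalue of $X_i'$ whose eigenspace has the largest dimension, and write this dimension as $p_i'd'$. The images of the operators $X_i'-\kappa_i$ span a non-zero submodule of $U'$, so $\sum_i(1-p_i')\geq1$. We define $p_i''$ in the same way.

Let $n'_j(\kappa)$ be the number of Jordan blocks of $X_i'$ with eigenvalue $\kappa$ and size at least $j$, and define $n''_j(\kappa)$ likewise. These numbers add up to $d'$ and $d''$, respectively, and
$$\dim\ker X_i=\sum_{j,\kappa}n'_j(\kappa)\,n''_j(-\kappa)\leq p_i'd'd''.$$
Since $\sum_i\rk X_i=d'd''$, equality holds for every $i$. By symmetry, $\dim\ker X_i=p_i''d'd''$ as well. As $X_i\neq0$, we get $p_i''<1$. So $X_i''$ is not a scalar, and there are at least two pairs $(j,\kappa)$ with $n_j''(-\kappa)\neq0$. For each of them, the equality forces $n'_j(\kappa)=p_i'd'$. Hence $p_i'\leq 1/2$, that is, $\rk X_i\geq\frac12\dim U$ for every $i$. This contradicts Lemma \ref{lem:ranks}, because $k\geq3$.
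\end{proof}

\section{Weights}\label{sec:weights}

Throughout this section we assume that $k\geq3$.

\subsection{Analysis of the weights}
Let $K$ be an algebraic closure of $\C(s_1,\dots,s_k)$. The partial derivatives extend to commuting derivations $\partial_1,\dots,\partial_k$ of $K$. The \textit{support} of $\lambda\in K$ is the set $\supp\lambda=\{i\mid\partial_i\lambda\neq0\}$.

\begin{definition}[Weights]
The \textit{weights} of a module $U$ are the eigenvalues of $c=\sum_is_iX_i$ on $K\otimes U$. We denote by $U_\lambda$ the generalized eigenspace of $\lambda$, and by $\sigma(U)$ the union of the supports of the weights.
\end{definition}

\begin{definition}
Let $\Omega$ be the set of non-zero $\lambda\in K$ with the following properties:
\begin{itemize}
\item[(W1)] $\sum_is_i\partial_i\lambda=\lambda$;
\item[(W2)] $\lambda=\sum_{i<j}f_{ij}$, where $f_{ij}=f_{ji}$ is integral over $\C[s_i,s_j]$;
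\item[(W3)] $\lambda^{-1}$ is integral over $\C[s_1^{-1},\dots,s_k^{-1}]$.
\end{itemize}
\end{definition}

Note that $\Omega=-\Omega$. The proof of (W2) below is an additive form of the determinant argument of Anderson--Moore \cite{AM} and Vafa \cite{Va}.

\begin{proposition}\label{prop:weights}
Let $U$ be a non-trivial simple separated conjugation system. Then its weights belong to $\Omega$, and $\sigma(U)$ is the set of $i$ such that $X_i\neq0$ on $U$.
\end{proposition}
\begin{proof}
The characteristic polynomial $\det(t-c)$ is homogeneous in $t,s_1,\dots,s_k$, and so are its irreducible factors. Euler's identity gives (W1).

For (W2), set $t_{ij}=s_jA_{ij}+s_iA_{ji}$. By \eqref{eq:system},
$$[t_{ij},c]=s_is_j\big([X_j,X_i]+[X_i,X_j]\big)=0.$$
Also, $X_j-\sum_{i\neq j}A_{ij}$ commutes with every $X_l$, so it is a scalar $\gamma_j$. Hence $c=\sum_{i<j}t_{ij}+\sum_j\gamma_js_j$. We take the trace of this equality on $U_\lambda$ and divide by $\dim U_\lambda$. This gives (W2), since the eigenvalues of $t_{ij}$ are integral over $\C[s_i,s_j]$.

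By Lemma \ref{lem:ranks}, $c=G\sum_is_i\pi_i$ has inverse $(\sum_is_i^{-1}\pi_i)G^{-1}$, which gives (W3). Finally, $\det c$ is a non-zero multiple of $\prod_is_i^{\rk X_i}$. So if $X_i\neq0$, then some weight has $i$ in its support. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $\lambda\in\Omega$. Then either $\lambda=\kappa s_a$ for some index $a$ and some $\kappa\in\C^*$, or $\supp\lambda$ consists of two indices $a,b$ and $\partial_a\partial_b\lambda\neq0$.
\end{lemma}
\begin{proof}
Suppose first that $\partial_i\partial_j\lambda=0$ for all $i\neq j$. Differentiating (W1) gives $\partial_i^2\lambda=0$ as well. So every $\partial_i\lambda$ is a constant, and $\lambda$ is a linear form. By (W3), the rational function $\lambda^{-1}$ has no pole on $(\C^*)^k$. Hence $\lambda=\kappa s_a$.

It now suffices to prove the following claim: if $l\in\supp\lambda$, then $\partial_i\partial_j\lambda=0$ whenever $i,j,l$ are distinct. Indeed, if $\partial_a\partial_b\lambda\neq0$ for some $a\neq b$, the claim gives $\supp\lambda=\{a,b\}$.

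Let $L$ be the algebraic closure in $K$ of the field generated by the $s_i$ with $i\neq l$. Let $L'$ be a finite extension of $L(s_l)$ containing all the $f_{ij}$. It is a function field in one variable over $L$, and $\lambda\notin L$, so $\lambda$ vanishes at some place $\mathfrak p$ of $L'$. By (W3), $s_l^{-1}$ has a pole at $\mathfrak p$, so $s_l(\mathfrak p)=0$. Thus each $f_{il}$ is regular at $\mathfrak p$, and its value $f_{il}(\mathfrak p)\in L$ is integral over $\C[s_i]$. The other $f_{ij}$ lie in $L$. Evaluating (W2) at $\mathfrak p$ gives
$$\sum_{\substack{i<j\\ i,j\neq l}}f_{ij}=-\sum_{i\neq l}f_{il}(\mathfrak p).$$
Applying $\partial_i\partial_j$, we get $\partial_i\partial_jf_{ij}=0$. Since $\partial_i\partial_j\lambda=\partial_i\partial_jf_{ij}$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:triple}
Let $\lambda_1,\lambda_2,\lambda_3\in\Omega$ have sum zero. Then either all three have the same support $\{a\}$, or two of them have the same two-element support $\{a,b\}$ and the support of the third is contained in $\{a,b\}$.
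\end{corollary}
\begin{proof}
If $\partial_a\partial_b$, with $a\neq b$, is non-zero on one of them, then it is non-zero on a second one, and we are in the second case. Otherwise, they are three non-zero multiples of variables with sum zero.
\end{proof}

\subsection{Invariant trilinear forms}

\begin{definition}[Pivot]
An index $a$ is a \textit{pivot} of a module $U$ if it belongs to the support of every weight of $U$.
\end{definition}

\begin{proposition}\label{prop:trilinear}
Let $U_1,U_2,U_3$ be simple modules whose weights belong to $\Omega$, and suppose that $\sigma(U_1)=\{1,\dots,k\}$. If there is a non-zero invariant trilinear form on $U_1\times U_2\times U_3$, then $U_1$ has a pivot $a$ such that $\sigma(U_2)=\{a\}$ or $\sigma(U_3)=\{a\}$.
\end{proposition}
\begin{proof}
Let $\h$ be the Lie algebra of the module $U_1\oplus U_2\oplus U_3$. We extend scalars to $K$, over which the modules remain simple, and denote by $\h_\alpha$ the generalized eigenspaces of $\ad c$ on $\h$.

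Let $U$ be one of the three modules, and let $b\in\sigma(U)$. Write $U=U^+\oplus U^0$, where $U^+$ is the sum of the $U_\lambda$ with $\partial_b\lambda\neq0$ and $U^0$ is the sum of the others. Write $\h=\h^+\oplus\h^0$ in the same way. We claim that
\begin{equation}\label{eq:onestep}
U=U^++\h U^+.
\end{equation}
Denote the right-hand side by $U'$. Since $\h^0U^+\subseteq U^+$, the space $U'$ is stable under $\h^0$. Since $\h^+U^0\subseteq U^+$, we also have $\h^+U\subseteq U'$. So $U'$ is a non-zero submodule, which proves the claim.

Let $\Phi$ be the trilinear form. Call a triple of weights $(\lambda_1,\lambda_2,\lambda_3)$ \textit{active} if $\Phi$ is non-zero on the product of the corresponding generalized eigenspaces. An active triple has sum zero, so Corollary \ref{cor:triple} applies to it. We prove the following property.
\begin{itemize}
\item[($*$)] Let $(\lambda_1,\lambda_2,\lambda_3)$ be active, and let $b\in\sigma(U_i)$ lie in none of the three supports. Then there is $j\neq i$ such that $\supp\lambda_j$ is a singleton $\{a\}$, and there is an active triple whose $j$-th entry is $\lambda_j$ and whose other two entries have support $\{a,b\}$.
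\end{itemize}
Take $i=1$ for notation. By \eqref{eq:onestep}, we have $\Phi(uv_1,v_2,v_3)\neq0$ for some $u\in\h_\alpha$ and some generalized eigenvectors $v_1,v_2,v_3$ of weights $\lambda_1-\alpha,\lambda_2,\lambda_3$, with $b\in\supp(\lambda_1-\alpha)$. By invariance, $\Phi(v_1,uv_2,v_3)$ or $\Phi(v_1,v_2,uv_3)$ is non-zero. This gives an active triple which retains $\lambda_3$ or $\lambda_2$ and in which $b$ occurs. The retained entry does not involve $b$, so ($*$) follows from Corollary \ref{cor:triple}.

An active triple involves at most two indices, and $k\geq3$. So we can apply ($*$) to any active triple, with $i=1$. After exchanging $U_2$ and $U_3$ if necessary, we obtain an active triple with supports $\{a,b\},\{a,b\},\{a\}$. Its first two supports are not singletons, so ($*$) with $i=3$ shows that $\sigma(U_3)\subseteq\{a,b\}$. Now take $b'\notin\{a,b\}$ and apply ($*$) to this triple with $i=1$. We obtain an active triple with supports $\{a,b'\},\{a,b'\},\{a\}$, whence $\sigma(U_3)\subseteq\{a,b'\}$. Therefore $\sigma(U_3)=\{a\}$.

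Finally, since $U_1$ is simple, each of its weights occurs in an active triple. The third entry of that triple has support $\{a\}$, so $a$ is a pivot of $U_1$ by Corollary \ref{cor:triple}.
\end{proof}

\section{The structure of separated systems}\label{sec:structure}

In this section we prove the following result, and deduce from it the algebraic obstruction to faithfulness.

\begin{proposition}\label{prop:key}
Let $W$ be a simple separated conjugation system on five letters. Suppose that, as a module on the first four letters, $W$ is semisimple and has a full simple submodule. Then $X_5$ commutes with one of $X_1,\dots,X_4$.
\end{proposition}

Until the end of its proof, $\h$ and $R$ are generated by the operators $X_1,\dots,X_4$ on $W$, and modules and weights refer to these four letters. A \textit{constituent} is a simple $\h$-submodule of $W$. We write $X=X_5$. By Lemma \ref{lem:inherit}, every constituent is a separated conjugation system, so Proposition \ref{prop:weights} applies to the non-trivial ones.

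\subsection{A block decomposition}
Let $\m$ be the simple ideal of $\h$ which Lemma \ref{lem:tensor} attaches to a full constituent. Each of $X_1,\dots,X_4$ has a non-zero component in $\m$, so the ideal that it generates contains $\m$. Hence every $\h$-module on which $\m$ acts non-trivially is full. We write
$$W=W_1\oplus W_0,\qquad W_1=\m W,\qquad W_0=\{v\in W\mid \m v=0\},$$
and we denote by $P$ and $Q$ the projections onto $W_1$ and $W_0$. They are central idempotents of $R$. By Lemma \ref{lem:tensor}, the other simple ideals of $\h$ act as zero on $W_1$.

\begin{lemma}\label{lem:pivot}
At most one index is a pivot of some constituent of $W_1$.
\end{lemma}
\begin{proof}
Let $\Lambda\subseteq K$ be the additive group generated by the eigenvalues of $\ad c$ on $K\otimes\m$. A constituent $U$ of $W_1$ is a simple and faithful $\m$-module, so $\Lambda$ is also generated by the differences of the weights of $U$.

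Suppose that $a$ is a pivot of $U$. By Lemma \ref{lem:omega}, $\partial_b\partial_{b'}$ vanishes on $\Lambda$ whenever $a,b,b'$ are distinct. On the other hand, $U$ is full, so for such $b,b'$ it has weights with supports $\{a,b\}$ and $\{a,b'\}$. Their difference shows that $\partial_a\partial_b$ does not vanish on $\Lambda$. So the pairs $\{i,j\}$ with $\partial_i\partial_j\Lambda\neq0$ are exactly those containing $a$, and $\Lambda$ determines $a$.
\end{proof}

Let $a\leq4$ be this index if it exists, and any index otherwise. We denote the three remaining operators among $X_1,\dots,X_4$ by $Y,Z,Z'$. If $Y=X_i$, we set $B=A_{i5}$. By \eqref{eq:system},
\begin{equation}\label{eq:B}
B\text{ commutes with }X,\ X_a,\ Z,\ Z',\qquad B-X\text{ commutes with }Y.
\end{equation}
Let $Q_0\in R$ be the central projection onto the sum of the constituents on which $Y,Z,Z'$ are all zero. These constituents lie in $W_0$.

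\begin{lemma}\label{lem:blocks}
Let $\varphi$ be $X$ or $B$. Then $P\varphi P$ commutes with $\m$, and
$$P\varphi Q=P\varphi Q_0,\qquad Q\varphi P=Q_0\varphi P.$$
\end{lemma}
\begin{proof}
Let $E\subseteq\End(W)$ be the submodule generated by $X$. By \eqref{eq:B}, $E+\C B$ is a submodule whose quotient by $E$ is trivial. So, by Proposition \ref{prop:separated}, its non-trivial simple quotients are separated conjugation systems.

Decompose $W$ into a direct sum of constituents. Let $U\subseteq W_1$ and $U'$ be two of the summands, possibly equal, and let $S$ be a simple submodule of the image of $E+\C B$ in $\Hom(U',U)$. Evaluation is a non-zero invariant trilinear form on $U^*\times S\times U'$. If neither $S$ nor $U'$ is trivial, then Propositions \ref{prop:weights} and \ref{prop:trilinear} and Lemma \ref{lem:pivot} give $\sigma(S)=\{a\}$ or $\sigma(U')=\{a\}$. So, in all cases, $Y,Z,Z'$ are all zero on $S$ or all zero on $U'$.

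If $U'\subseteq W_1$, then $U'$ is full. So $Y$, and therefore $\m$, is zero on $S$. This gives the first statement. If $U'\subseteq W_0$, then $\Hom(U',U)$ has no non-zero $\m$-invariant, so $S$ is full, and $Y,Z,Z'$ are zero on $U'$. This gives $P\varphi Q=P\varphi Q_0$. The last equality follows in the same way from $\Hom(U,U')$.
\end{proof}

The operators $Y,Z,Z'$ are annihilated by $Q_0$ on either side. Taking the off-diagonal blocks of the relations \eqref{eq:B}, we therefore obtain, for every polynomial $f$,
\begin{equation}\label{eq:sandwich}
Z\cdot PBQ=0,\qquad QBP\cdot Z=QBP\cdot Z'=0,\qquad Yf(X_a)\cdot PBQ=Y\cdot PXQ\cdot f(X_a).
\end{equation}
For the last equality, we first move $f(X_a)$ past $PBQ$, and then use $Y\cdot P(B-X)Q=0$.

\subsection{Balanced operators}

\begin{definition}[Balanced operator]
An operator $\varphi\in P\End(W)P$ is \textit{balanced} if for every $u\in\m$ there is an operator $\tilde u$, commuting with $\h$, such that $[u,\varphi]=[\tilde u,\varphi]$.
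\end{definition}

\begin{lemma}\label{lem:balanced}
Let $\varphi$ be balanced. If $X_i\varphi X_j=0$ for two distinct indices $i,j\leq4$, then $\varphi=0$.
\end{lemma}
\begin{proof}
Let $\mathcal M\subseteq P\End(W)P$ be the $\m$-module generated by $\varphi$. As in \eqref{eq:reverse}, it is spanned by iterated brackets of operators $\tilde u$ with $\varphi$. These operators commute with $X_i$ and $X_j$, so $X_i\mathcal MX_j=0$.

For $l\leq4$ with $l\neq j$, let $D_l$ be the derivation $\ad A_{jl}$ of $\h$. Its image lies in $[\h,\h]$ and it preserves the centre, so it is zero on the centre. Hence $D_l=\ad g_l$ for some $g_l\in[\h,\h]$. On $W_1$, the element $g_l$ acts as an element of $\m$, so $[g_l,\mathcal M]\subseteq\mathcal M$. Since $D_lX_i=0$, it follows that the space $\{u\in\h\mid X_i\mathcal Mu=0\}$ is stable under $D_l$. It therefore contains the span $\mathfrak n$ of the elements
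$$D_{l_1}\cdots D_{l_r}X_j=[X_{l_r},\dots[X_{l_1},X_j]\dots],\qquad r\geq0,\quad l_1,\dots,l_r\neq j.$$
The space $\mathfrak nW_1$ is stable under $X_l$ for $l\neq j$, and it contains $X_jW_1$. So it is a submodule, and $X_j$ is zero on the quotient. All constituents of $W_1$ are full, so $\mathfrak nW_1=W_1$. Hence $X_i\mathcal M=0$.

Now $\mathcal MW_1$ is an $\m$-submodule of $W_1$ which is killed by $X_i$. Its annihilator in $\h$ is stable under $\ad\m$ and contains $X_i$, so it contains $\m$. Hence $\mathcal MW_1=0$, and $\varphi=0$.
\end{proof}

For $r\geq0$, let $T_r$ be the span of the products $u_0Xu_1X\cdots Xu_r$ with $u_0,\dots,u_r\in QR$. The operators of $PXT_rXP$ describe the paths that leave $W_1$, make $r$ steps inside $W_0$, and return.

\begin{remark}\label{rem:balanced}
Every operator of $PXT_rXP$ is balanced. Indeed, let $u\in\m$, and let $\tilde u$ be as in Proposition \ref{prop:separated}(1). Then $u-\tilde u$ commutes with $X$ and $P$. It commutes with $QR$ as well, because $uQ=0$.
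\end{remark}

\begin{lemma}\label{lem:noreturn}
For every $r\geq0$, we have $PXT_rXP=0$.
\end{lemma}
\begin{proof}
We use induction on $r$. Let $v=1$ if $r=0$, and $v=wX$ with $w\in T_{r-1}$ if $r\geq1$. We have $PXQ=PXQ_0$ and $Q_0R=Q_0\C[X_a]$. So $PXT_rXP$ is spanned by the operators
$$\varphi=PXQ\,f(X_a)\,XvP,$$
where $f$ is a polynomial, and it suffices to show that these are zero.

Since $B$ commutes with $X$, we have $PBXvP=PX[B,v]P+PXvBP$. Inserting $1=P+Q$ next to $B$ in the first and last terms gives
\begin{equation}\label{eq:main}
PBQ\cdot XvP-PXv\cdot QBP=\psi,\qquad\text{where}\quad\psi=PX[B,v]P+[PXvP,PBP].
\end{equation}

We check that $\psi$ is balanced. If $r=0$, then $\psi=[PXP,PBP]$, which commutes with $\m$ by Lemma \ref{lem:blocks}. If $r\geq1$, then $PXvP=0$ by induction, so $\psi=PX[B,w]XP$. By \eqref{eq:B}, $[B,R]$ lies in the span of $RXR$. So $\psi$ is a sum of products with $r+2$ factors $X$, separated by elements of $R$. We insert $1=P+Q$ in each of the $r+1$ gaps between these factors, and expand.
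\begin{itemize}
\item A term in which both $P$ and $Q$ are chosen contains a factor in $PXT_jXP$ with $j<r$, given by a maximal run of gaps carrying $Q$. It is zero by induction.
\item The terms in which only $P$ is chosen add up to zero, because $Pu=0$ and $P[B,u]P=0$ for $u\in QR$.
\item The terms in which only $Q$ is chosen lie in $PXT_rXP$.
\end{itemize}
So $\psi$ is balanced by Remark \ref{rem:balanced}.

We multiply \eqref{eq:main} by $Z$ on the left and by $Z'$ on the right. By \eqref{eq:sandwich} we get $Z\psi Z'=0$, and so $\psi=0$ by Lemma \ref{lem:balanced}. Next, we multiply \eqref{eq:main} by $Yf(X_a)$ on the left and by $Z$ on the right. By \eqref{eq:sandwich} we get $Y\varphi Z=0$. Since $\varphi$ is balanced, the same lemma gives $\varphi=0$.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The subspace $W'=\sum_{r\geq0}T_rXW_1$ of $W_0$ is stable under $R$ and under $QX$. By Lemma \ref{lem:noreturn}, it is killed by $PX$, so it is stable under $X$. As $W$ is simple on five letters and $W_1\neq0$, we get $W'=0$. In particular $QXP=0$. So $W_1$ is stable under $X$, and hence $W_1=W$.

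By Lemma \ref{lem:blocks}, $X=PXP$ commutes with $\m$. More precisely, the proof of that lemma shows that $Y$ acts as zero on the image of $E$ in $\Hom(U',U)$ for all summands $U,U'\subseteq W_1$. Hence $[Y,X]=0$.
\end{proof}

\begin{theorem}\label{th:algebraic}
Let $n\geq6$, and let $\rho:\PS_n\to\GL(V)$ be a neat representation. If $F_4$ and $F_5$ both act completely reducibly on $V$, then $\rho$ is not injective on $F_n$.
\end{theorem}
\begin{proof}
Suppose that it is injective. By Lemma \ref{lem:log}, the matrices $X_1,\dots,X_6$ make $V$ a conjugation system. By Subsection \ref{subsec:log}, on $V$ and on $\End(V)$, the actions of $x_i$ and of $X_i$ are polynomials in each other. So they have the same invariant subspaces. In particular, $V$ and $\End(V)$ are semisimple modules on the first four letters, and on the first five.

Let $E\subseteq\End(V)$ be the module on five letters generated by $X_6$. If $w\in F_5$ acts trivially on $E$, then $\rho(w)$ commutes with $X_6$, and hence with $\rho(x_6)$. This forces $w=1$. By Lemma \ref{lem:free}, $F_5$ acts faithfully on some simple submodule $W$ of $E$. By Proposition \ref{prop:separated}, $W$ is a separated conjugation system on five letters.

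As a module on four letters, $W$ is semisimple. By Lemma \ref{lem:free} again, $F_4$ acts faithfully on one of its constituents, and this constituent is full. Proposition \ref{prop:key} now shows that the actions of $X_5$ and of some $X_i$, with $i\leq4$, commute on $W$. So the actions of $x_5$ and $x_i$ commute on $W$, which contradicts the faithfulness of $W$.
\end{proof}

\section{Complete reducibility of the free factors}

\subsection{Nearby cycles}
The following theorem is part of a conjecture of Kashiwara. Drinfeld \cite{Dr} deduced it from a conjecture of de Jong, whose required cases were established in \cite{BK,Ga}. An analytic proof is due to Sabbah \cite{Sa} and Mochizuki \cite{Mo}.

\begin{theorem}\label{th:kashiwara}
Let $f$ be a regular function on a complex algebraic variety, and let $M$ be a semisimple perverse sheaf on this variety, with complex coefficients. Equip the nearby cycles $\Psi_f(M)$ with the monodromy filtration defined by the unipotent part of the monodromy. Then the associated graded perverse sheaf is semisimple.
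\end{theorem}

If the monodromy is diagonalizable, then this filtration has a single step, and $\Psi_f(M)$ itself is semisimple.

\begin{proposition}\label{prop:nearby}
Let $\rho:\PS_n\to\GL(V)$ be a complex representation on which $F_n$ acts completely reducibly, and let $2\leq m<n$. If $\rho(x_1\cdots x_m)$ is diagonalizable, then $F_m$ acts completely reducibly on $V$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the linear span of $\rho(F_n)$. It is a semisimple algebra, on which $\PS_n$ acts by conjugation, and the action of $F_n$ on it is completely reducible.

Set $w=x_1\cdots x_m$. Let $\tau\in\PS_n$ fix $x_1,\dots,x_m$ and send $x_j$ to $wx_jw^{-1}$ for $j>m$. Then $\tau$ commutes with $x_1,\dots,x_m$, and $\tau w^{-1}$ commutes with $x_{m+1},\dots,x_n$. Since $\rho(w)$ is diagonalizable and commutes with $\rho(\tau)$, the matrices $\rho(\tau)$ and $\rho(\tau w^{-1})$ have the same unipotent part. This unipotent part therefore commutes with all of $\rho(F_n)$. Hence $\tau$ acts diagonalizably on $\mathcal A$.

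Consider the smooth surface
$$\mathcal Y=\big\{(u,\varepsilon)\in\C^2\ \big|\ u\neq i,\ \ \varepsilon u\neq j,\ \ \varepsilon\neq j/i\ \text{ for all }1\leq i\leq m<j\leq n\big\},$$
and let $\mathcal Y^*$ be its open subset $\varepsilon\neq0$. On $\mathcal Y^*$, the function $\varepsilon$ is a locally trivial fibration over a punctured line. Its fibre is the plane with the $n$ punctures $1,\dots,m$ and $(m+1)/\varepsilon,\dots,n/\varepsilon$. For $|\varepsilon|\leq1$, every fibre of $\mathcal Y$ contains the punctured disc
$$D=\{|u|\leq m+\tfrac12\}\setminus\{1,\dots,m\},$$
and $D$ is a deformation retract of the fibre over $0$.

We take the base point $(\sqrt{-1},1)$. We identify the fundamental group of the fibre over $1$ with $F_n$, using standard loops through the upper half-plane, so that $\pi_1(D)=F_m$ and $w$ is the boundary loop of $D$. The group $F_n$ is normal in $\pi_1(\mathcal Y^*)$, and the monodromy does not permute the punctures. So conjugation gives a homomorphism $\pi_1(\mathcal Y^*)\to\PS_n$ which is the identity on $F_n$. Let $\gamma$ be the loop $|\varepsilon|=1$, $u=\sqrt{-1}$. Along $\gamma$, the last $n-m$ punctures turn once around $D$. Its monodromy is the Dehn twist about the boundary of $D$, so its image in $\PS_n$ is $\tau^{\pm1}$.

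In this way $\mathcal A$ defines a local system on $\mathcal Y^*$. Let $L$ be its semisimplification. By Clifford's theorem, the restriction of $L$ to $F_n$ is completely reducible. It has the same composition factors as $\mathcal A$, so it is isomorphic to $\mathcal A$ as a representation of $F_n$. Moreover, $\gamma$ acts diagonalizably on $L$.

The intermediate extension $M$ of $L[2]$ to $\mathcal Y$ is a semisimple perverse sheaf. Up to a shift, $\Psi_\varepsilon(M)$ is the local system on the fibre over $0$ given by the restriction of $L$ to $\pi_1(D)=F_m$, and its monodromy operator is given by $\gamma$. By Theorem \ref{th:kashiwara}, it is semisimple. Hence $F_m$ acts completely reducibly on $\mathcal A$.

It follows that the unipotent radical of the Zariski closure of $\rho(F_m)$ acts trivially on $\mathcal A$. So it consists of central unipotent elements of the semisimple algebra $\mathcal A$, and it is trivial. The Zariski closure is therefore reductive, which gives the result.
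\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{th:main}]
The group $\PS_n$ is finitely generated, so $\rho$ is defined over a finitely generated field, and we may assume that it is a complex representation. Suppose that both matrices of the statement are diagonalizable. Let $\rho'$ be the semisimplification of $\rho\circ\theta_N$, where $\theta_N$ is as in Remark \ref{rem:theta}.

The representation $\rho'$ is neat, and it is injective on $F_n$ by Lemma \ref{lem:free}. The matrices $\rho'(x_1\cdots x_4)$ and $\rho'(x_1\cdots x_5)$ are diagonalizable, and the normal subgroup $F_n$ acts completely reducibly by Clifford's theorem. By Proposition \ref{prop:nearby}, $F_4$ and $F_5$ act completely reducibly. This contradicts Theorem \ref{th:algebraic}.
\end{proof}

\begin{remark}
The proof only uses $\rho\circ\theta_N$. So Theorem \ref{th:main} also holds for faithful representations of a subgroup of finite index in $\PS_n$, for every sufficiently divisible $N$.
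\end{remark}

\begin{remark}
Let $G=G_1*\cdots*G_n$, where each $G_i$ contains an element $x_i$ of infinite order. The automorphisms that conjugate $G_i$ by $x_j$ and fix the other factors satisfy McCool's relations. The resulting homomorphism $\PS_n\to\Aut(G)$ is injective, as one sees by restricting to $\langle x_1,\dots,x_n\rangle$. So, for $n\geq6$, Theorem \ref{th:main} applies to every faithful representation of $\Aut(G)$ in characteristic zero. This includes the automorphism groups of the universal Coxeter groups of rank at least twelve.
\end{remark}

\begin{thebibliography}{FRR}

\bibitem[AM]{AM} G. Anderson and G. Moore, \textit{Rationality in conformal field theory}, Comm. Math. Phys. 117 (1988), 441--450.

\bibitem[AG]{AG} N. Avni and T. Gelander, \textit{Cosets with constant characteristic polynomial}, arXiv:2609.27204 (2026).

\bibitem[Ba]{Ba} V. G. Bardakov, \textit{Linear representations of the group of conjugating automorphisms and the braid groups of some manifolds}, Sibirsk. Mat. Zh. 46 (2005), 17--31.

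\bibitem[BP]{BP} B. Berceanu and \c{S}. Papadima, \textit{Universal representations of braid and braid-permutation groups}, J. Knot Theory Ramifications 18 (2009), 999--1019.

\bibitem[Bi]{Bi} S. Bigelow, \textit{Braid groups are linear}, J. Amer. Math. Soc. 14 (2001), 471--486.

\bibitem[BK]{BK} G. B\"ockle and C. Khare, \textit{Mod $\ell$ representations of arithmetic fundamental groups II: a conjecture of A. J. de Jong}, Compos. Math. 142 (2006), 271--294.

\bibitem[Dr]{Dr} V. Drinfeld, \textit{On a conjecture of Kashiwara}, Math. Res. Lett. 8 (2001), 713--728.

\bibitem[FRR]{FRR} R. Fenn, R. Rim\'anyi and C. Rourke, \textit{The braid-permutation group}, Topology 36 (1997), 123--135.

\bibitem[FP]{FP} E. Formanek and C. Procesi, \textit{The automorphism group of a free group is not linear}, J. Algebra 149 (1992), 494--499.

\bibitem[Ga]{Ga} D. Gaitsgory, \textit{On de Jong's conjecture}, Israel J. Math. 157 (2007), 155--191.

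\bibitem[Go]{Go} D. L. Goldsmith, \textit{The theory of motion groups}, Michigan Math. J. 28 (1981), 3--17.

\bibitem[Ha]{Ha} L. Hanany, \textit{Representations of $\Aut(F_n)$ and the baby Wiegold conjecture}, arXiv:2612.18979 (2026).

\bibitem[KN]{KN} E. I. Khukhro and V. D. Mazurov (eds.), \textit{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Kr]{Kr} D. Krammer, \textit{Braid groups are linear}, Ann. of Math. 155 (2002), 131--156.

\bibitem[Mc]{Mc} J. McCool, \textit{On basis-conjugating automorphisms of free groups}, Canad. J. Math. 38 (1986), 1525--1529.

\bibitem[Mo]{Mo} T. Mochizuki, \textit{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, I, II}, Mem. Amer. Math. Soc. 185 (2007), nos. 869 and 870.

\bibitem[Sa]{Sa} C. Sabbah, \textit{Polarizable twistor $\mathcal D$-modules}, Ast\'erisque 300 (2005).

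\bibitem[Sc]{Sc} L. L. Scott, \textit{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

\bibitem[Va]{Va} C. Vafa, \textit{Toward classification of conformal theories}, Phys. Lett. B 206 (1988), 421--426.

\end{thebibliography}

\end{document}
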